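\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{propositionintro}[theoremintro]{Proposition}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bs}{\backslash}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PK}{\mathcal{K}}
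\newcommand{\HT}{\mathcal{HT}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\title{High transitivity in the space of subgroups of Baumslag-Solitar groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaboriau, Le Ma\^itre and Stalder determined the pieces of the perfect kernel of a non-solvable Baumslag-Solitar group in which high transitivity is generic, and showed that the other pieces contain no primitive action. We give a short proof of their theorem. Every action has a canonical invariant partition, which either prevents primitivity or consists of singletons. In the second case, genericity follows by composing the stable letter with a single involution, in the same way in finite and infinite phenotype. This construction also gives high topological transitivity on every piece.
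\end{abstract}

{\small\noindent\textbf{MSC-classification:} 20B22; 20E06; 20E08; 37B05.}

\tableofcontents

\section{Introduction}

An action on an infinite set is \defin{highly transitive} if, for every $d\geq 1$, it is transitive on $d$-tuples of distinct points. Such actions can be hard to write down, yet for some groups they are the typical ones. Dixon showed this for free groups \cite{Dix90}. Approximation arguments have since produced highly transitive actions of acylindrically hyperbolic groups \cite{HO16} and of many groups acting on trees \cite{MS13,FMS15,FLMMS22}. For Baumslag-Solitar groups, the typical behaviour depends on an arithmetic invariant of the action.

Throughout the paper, $m$ and $n$ are integers with $\abs m,\abs n\geq 2$, and
\[
\Gamma=\BS(m,n)\coloneqq\la b,t\mid tb^mt\inv=b^n\ra .
\]
The set $\Sub(\Gamma)$ of subgroups of $\Gamma$ is a compact subspace of $\{0,1\}^\Gamma$. Its \defin{perfect kernel} $\PK(\Gamma)$ is its largest closed subset without isolated points. By \cite[Theorem~A]{CGLMS25},
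\begin{equation}\label{eq: kernel}
\PK(\Gamma)=\{\Lambda\leq\Gamma\colon \Lambda\bs\Gamma\text{ has infinitely many $b$-orbits}\}.
\end{equation}
Given $\Lambda\leq\Gamma$, put $L=[\la b\ra:\la b\ra\cap\Lambda]$. Following \cite{CGLMS25}, the \defin{phenotype} of $\Lambda$ is $\infty$ if $L=\infty$, and otherwise it is the integer
\[
\prod_{p\colon \abs m_p=\abs n_p<\abs L_p}p^{\abs L_p},
\]
where $p$ runs over primes and $\abs{\,\cdot\,}_p$ is the $p$-adic valuation. We write $\PK_q$ for the set of subgroups of phenotype $q$ in $\PK(\Gamma)$, and $\HT_q$ for the set of those $\Lambda\in\PK_q$ for which $\Lambda\bs\Gamma\curvearrowleft\Gamma$ is highly transitive.

Our purpose is to give a short proof of the main theorem of Gaboriau, Le Ma\^itre and Stalder in \cite{GLMS24}.

\begin{theoremintro}[\cite{GLMS24}]\label{thm: main}
Let $q$ be a phenotype.
\begin{enumerate}[label=(\arabic*)]
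\item\label{item: generic} If $q=1$, or if $q=\infty$ and $\abs m\neq\abs n$, then $\HT_q$ is a dense $G_\delta$ subset of $\PK_q$.
\item\label{item: obstruction} In all other cases, no infinite index subgroup $\Lambda$ of phenotype $q$ gives a primitive action $\Lambda\bs\Gamma\curvearrowleft\Gamma$. In particular $\HT_q$ is empty, and it is not dense in $\PK_q$.
\end{enumerate}
\end{theoremintro}

We derive both halves from one object. Write $\delta=\gcd(m,n)$, $m=\delta m'$ and $n=\delta n'$, and consider the non-increasing sequence of subgroups
\[
B_N\coloneqq\la b^{\delta(m'n')^N}\ra,\qquad N\geq 0.
\]
The \defin{block} of a point $x$ in a right $\Gamma$-set is $[x]\coloneqq\bigcap_N xB_N$. Blocks form an invariant partition. It is non-trivial in case~\ref{item: obstruction}, and it consists of singletons in case~\ref{item: generic}. The next proposition says that, up to a small perturbation of the action, blocks are the only obstacle to moving one tuple of points onto another.

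\begin{propositionintro}\label{prop: perturbation}
Let $q$ be any phenotype and let $X$ be a right $\Gamma$-set. Let $x_1,\dots,x_{2d}\in X$ lie in pairwise distinct blocks, and assume that their stabilizers are finitely generated and belong to $\PK_q$. For every finite $F\subseteq\Gamma$, there are a second action $*$ of $\Gamma$ on $X$ and an element $\gamma\in\Gamma$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{item: close} $x_i*f=x_if$ for all $i\leq 2d$ and all $f\in F$;
\item\label{item: same piece} the $*$-stabilizer of each $x_i$ belongs to $\PK_q$;
\item\label{item: move} $x_i*\gamma=x_{i+d}$ for all $i\leq d$.
\end{enumerate}
\end{propositionintro}

For transitive $X$, this proposition and the Baire category theorem give Theorem~\ref{thm: main}\ref{item: generic}. When $X$ has $2d$ orbits, it gives another result of \cite{GLMS24} with no further work.

\begin{theoremintro}[\cite{GLMS24}]\label{thm: htt}
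For every phenotype $q$, the conjugation action on $\PK_q$ is highly topologically transitive. That is, for all nonempty open sets $V_1,\dots,V_{2d}\subseteq\PK_q$, some $\gamma\in\Gamma$ satisfies $\gamma\inv V_i\gamma\cap V_{i+d}\neq\emptyset$ for all $i\leq d$.
\end{theoremintro}

The only earlier proof of Theorem~\ref{thm: main} that we know of is the original one. It uses pre-actions, their labeled graphs and their forest saturations, and it follows the $p$-adic valuations of the labels along paths. It then splits in two. Infinite phenotype, a case implicit in \cite[Theorem~4.4]{FLMMS22}, needs a further valuation argument. In phenotype $1$, a second kind of saturation shrinks the relevant $b$-orbits to points. In both cases new orbits are then attached and the result is saturated again. Theorem~\ref{thm: htt} has a separate proof.

Here the set $X$ and the permutation $b$ never change, and no partial action has to be extended. The new point is that the $b$-orbits one needs are already present in $X$. An element fixing a path of the Bass-Serre tree that goes $N$ steps down and then $2N$ steps up is conjugate into $B_N$ (Lemma~\ref{lem: fixator}). As a result, one explicit word takes the points $x_i$ to $b$-orbits that are pairwise distinct and of equal size, whatever the phenotype. It then suffices to compose $t$ with an involution supported on these orbits.

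Several other ingredients are borrowed. The plan of pushing finitely many points, one after the other, out of the part of the action to be preserved, and reconnecting them outside it, comes from \cite{MS13,FLMMS22,GLMS24}. From \cite{GLMS24} we also take the Baire category set-up, the use of a long positive path followed by a turn, and the choice of a conjugate of $b$ for $\gamma$. In case~\ref{item: obstruction}, our blocks are the partitions of \cite[Section~6.1]{GLMS24}, with a definition that makes their invariance immediate. Changing the stable letter on finitely many orbits of the edge group is a device of \cite{FMS15}. Invariant subtrees of finitely generated subgroups are a standard tool; see \cite{AG25,Bon25} for related work on spaces of subgroups, and \cite[Section~2]{Bon25} for their link with maximal forest saturations. Finally, the subgroups $B_N$ define the topology that $\Gamma$ inherits from its action on the tree, for which see \cite{EW13}.

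The proofs rely on three outside facts only: the existence of the Bass-Serre tree, the Baire category theorem, and the description \eqref{eq: kernel}, which serves as our working definition of the closed set $\PK(\Gamma)$.

\section{Background on Baumslag-Solitar groups}

Actions on sets are on the right, and the action on the tree is on the left.

\subsection{Space of subgroups}

A basis of neighborhoods of $\Lambda\in\Sub(\Gamma)$ is given by the sets
\[
\Nc(\Lambda,F)\coloneqq\{\Lambda'\leq\Gamma\colon\Lambda'\cap F=\Lambda\cap F\},\qquad F\subseteq\Gamma\text{ finite}.
\]

\begin{lemma}\label{lem: fg dense}
For every phenotype $q$, the space $\PK_q$ is nonempty and its finitely generated elements are dense in it.
\end{lemma}

\begin{proof}
If $\Lambda$ has phenotype $q$, so does $\Lambda\cap\la b\ra$. This subgroup is in $\PK(\Gamma)$, because the exponent sum of $t$ distinguishes the double cosets $\la b\ra t^k\la b\ra$.

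Now let $\Lambda\in\PK_q$ and let $F$ be finite. The subgroup $\Lambda_0\leq\Lambda$ generated by $\Lambda\cap F$ and $\Lambda\cap\la b\ra$ is finitely generated, lies in $\Nc(\Lambda,F)$ and has phenotype $q$. It is in $\PK(\Gamma)$ since $\Lambda_0\bs\Gamma$ maps equivariantly onto $\Lambda\bs\Gamma$.
\end{proof}

\subsection{The Bass-Serre tree}

Let $\Tree$ be the oriented graph with vertex set $\Gamma/\la b\ra$, base vertex $o=\la b\ra$, and one edge from $go$ to $gto$ for each coset $g\la b^n\ra$. Then $b$ has infinite order and $\Tree$ is a tree \cite[Chapter~I, \S5]{Ser80}. The group $\Gamma$ acts on $\Tree$ preserving the orientation.

An edge of a path is \defin{positive} if the path follows its orientation, and \defin{negative} otherwise. From a vertex $go$:
\begin{itemize}
\item there are $\abs n$ positive edges, which lead to the vertices $gb^sto$ ($s$ modulo $n$) and have stabilizer $g\la b^n\ra g\inv$;
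\item there are $\abs m$ negative edges, which lead to the vertices $gb^st\inv o$ ($s$ modulo $m$) and have stabilizer $g\la b^m\ra g\inv$.
\end{itemize}
The \defin{height} of a path is its number of positive edges minus its number of negative edges. We write $[v,v']$ for the geodesic from $v$ to $v'$, and $[C,v]$ for the shortest path from a subtree $C$ to $v$. If $o\in C$, then $[C,v]$ is a final segment of $[o,v]$.

\begin{lemma}\label{lem: fixator}
Let $N\geq 1$. Suppose that $h\in\Gamma$ fixes pointwise a path which starts at $o$ and has initial segments of heights $-N$ and $N$. Then $h\in B_N$.
\end{lemma}

\begin{proof}
Suppose that $h=gb^lg\inv$ fixes the positive edge from $go$ to $g'o$, where $g'=gb^st$. Then $n$ divides $l$ and $h=g'b^{lm/n}g'^{-1}$. Likewise, across a negative edge, $m$ divides $l$ and the exponent becomes $ln/m$. In both cases the old and new exponents are multiples of $\delta$.

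Start from $h=b^k$ at $o$ and follow the path. We find that $k/\delta$ and $(k/\delta)(m'/n')^{\pm N}$ are integers. As $m'$ and $n'$ are coprime, $(m'n')^N$ divides $k/\delta$.
\end{proof}

\subsection{Blocks and phenotype}

For a point $x$ of a $\Gamma$-set, the sequence $\abs{xB_N}\in\Z_{\geq1}\cup\{\infty\}$ is non-increasing. Let $\rho(x)$ be its eventual value. When finite, this is the reduced phenotype of \cite{GLMS24}.

\begin{lemma}\label{lem: blocks}
Let $X$ be a $\Gamma$-set.
\begin{enumerate}[label=(\arabic*)]
\item The blocks form a $\Gamma$-invariant partition of $X$, and $\rho$ is constant on $\Gamma$-orbits.
\item The number $\rho(x)$ and the phenotype $q$ of the stabilizer of $x$ determine each other. Moreover $\rho(x)=1$ iff $q=1$, and $\rho(x)=\infty$ iff $q=\infty$.
\end{enumerate}
In particular, each $\PK_q$ is invariant under conjugation.
\end{lemma}

\begin{proof}
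(1) The blocks are the classes of the intersection of the orbit equivalence relations of the groups $B_N$. For $g\in\{b^{\pm1},t^{\pm1}\}$, the defining relation gives $g\inv B_{N+1}g\leq B_N$, so that $xB_{N+1}g\subseteq xgB_N$. Hence $[x]g\subseteq[xg]$ and $\rho(x)\leq\rho(xg)$. Replacing $(x,g)$ by $(xg,g\inv)$ gives equalities.

(2) Let $L=\abs{x\la b\ra}$. If $L=\infty$, then $\rho(x)=q=\infty$. Otherwise $\abs{xB_N}=L/\gcd(L,\delta(m'n')^N)$. A prime $p$ divides $m'n'$ exactly when $\abs m_p\neq\abs n_p$, so
\[
\rho(x)=\prod_{p\colon \abs m_p=\abs n_p<\abs L_p}p^{\abs L_p-\abs m_p}.
\]
Thus $\rho(x)$ and $q$ have the same prime factors, and $\abs q_p=\abs{\rho(x)}_p+\abs m_p$ for each of them.
\end{proof}

\section{Perturbing an action}

In this section $X$, $x_1,\dots,x_{2d}$ and $F$ are as in Proposition~\ref{prop: perturbation}, and $\Lambda_i$ is the stabilizer of $x_i$. Define a map $\pi_i$ from the vertices of $\Tree$ to the $b$-orbits in $X$ by $\pi_i(go)\coloneqq x_ig\la b\ra$. Then
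\begin{equation}\label{eq: same orbit}
\pi_i(v)=\pi_j(v')\quad\Longrightarrow\quad\text{some $h\in\Gamma$ satisfies $x_jh=x_i$ and $hv=v'$.}
\end{equation}
Indeed, if $v=go$, $v'=g'o$ and $x_ig=x_jg'b^s$, one can take $h=g'b^sg\inv$.

\subsection{Leaving finitely many subtrees}

\begin{lemma}\label{lem: cores}
There are subtrees $C_1,\dots,C_{2d}$ of $\Tree$, each containing $o$ and $Fo$, such that:
\begin{enumerate}[label=(\arabic*)]
\item if $x_jh=x_i$, then $hC_i=C_j$, and hence $h[C_i,v]=[C_j,hv]$ for every vertex $v$;
\item some vertex $u$ belongs to none of the $C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S_i\coloneqq\{g\in\Gamma\colon x_ig\in\{x_1,\dots,x_{2d}\}\}$ is a finite union of cosets $\Lambda_ig$. Choose a finite set $E\supseteq F\cup\{\id\}$ which contains, for every $i$, generators of $\Lambda_i$ and representatives of these cosets. Let $D$ be a finite subtree containing $Eo$, and put $C_i\coloneqq S_iD\supseteq D$. For $g\in E$, the trees $D$ and $gD$ share the vertex $go$. Therefore $\Lambda_iD$ is connected, and so is $C_i$. If $x_jh=x_i$, then $hS_i=S_j$, which proves (1).

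The group $\Lambda_i$ has finitely many orbits of vertices in $C_i$, and infinitely many in $\Tree$ by \eqref{eq: kernel}. So $C_i\neq\Tree$, and the $\Lambda_i$-invariant function $\dist(\cdot,\Tree\smallsetminus C_i)$ is bounded. Let $R$ be a bound valid for all $i$. Set $u_0=o$. Given $u_{i-1}$, extend the geodesic $[o,u_{i-1}]$ by $R$ edges, and pick a vertex $u_i\notin C_i$ within distance $R$ of the new endpoint. Then $u_{i-1}\in[o,u_i]$. Finally let $u=u_{2d}$. For each $i$, the geodesic $[o,u]$ starts in the subtree $C_i$ and passes through $u_i\notin C_i$, so $u\notin C_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: perturbation}}

\paragraph{Step 1. Choice of a path.}
Take $C_1,\dots,C_{2d}$ and $u=ao$ from Lemma~\ref{lem: cores}. Since $at\inv o$ and $abt\inv o$ are distinct neighbours of $u$, we may assume that $at\inv o\notin[o,u]$, after replacing $a$ by $ab$ if necessary. By Lemma~\ref{lem: blocks}, the points $x_ia$ lie in distinct blocks and have the same value of $\rho$. So we can fix $N\geq\dist(o,u)\geq 1$ such that
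\begin{equation}\label{eq: choice of N}
\text{the orbits $x_iaB_N$ are pairwise distinct and have equal cardinality.}
\end{equation}
Put
\[
g\coloneqq a\,t^{-N}b\,t^{2N}b,\qquad w\coloneqq gt\inv o,\qquad y_i\coloneqq x_igt\inv,
\]
so that $\pi_i(w)=y_i\la b\ra$. As $\abs m,\abs n\geq2$, the path spelled from $u$ by the word $t^{-N}bt^{2N}bt\inv$ does not backtrack. The geodesic $[o,w]$ therefore has the form
\begin{equation}\label{eq: shape}
o\xrightarrow{\ \leq N\text{ edges}\ }u\xrightarrow{\ N\text{ negative}\ }at^{-N}o\xrightarrow{\ 2N\text{ positive}\ }go\xrightarrow{\ 1\text{ negative}\ }w.
\end{equation}

\begin{claim}\label{claim: rigid}
Suppose that $x_jh=x_i$ and $hw\in[o,w]$. Then $h$ fixes $[u,w]$ pointwise, $i=j$, and $h$ fixes each of $x_1,\dots,x_{2d}$.
\end{claim}

\begin{cproof}
The element $h$ maps $[C_i,w]$, which contains $[u,w]$, onto $[C_j,hw]$, which is a final segment of $[o,hw]$. So $[o,hw]$ has at least $3N+1$ edges, and its last edge is negative. By \eqref{eq: shape}, the only such initial segment of $[o,w]$ is $[o,w]$ itself. Thus $hw=w$, and $h$ maps $[u,w]$ to the final segment of $[o,w]$ of the same length. In other words, $h$ fixes $[u,w]$ pointwise.

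Lemma~\ref{lem: fixator}, applied to the path $a\inv[u,w]$, gives $a\inv ha\in B_N$. This element takes $x_ja$ to $x_ia$, so $i=j$ by \eqref{eq: choice of N}, and it fixes $x_ia$. A subgroup of the cyclic group $B_N$ is determined by its index. Hence, by \eqref{eq: choice of N} again, all the points $x_la$ have the same stabilizer in $B_N$, and $h$ fixes every $x_l$.
\end{cproof}

The claim has two consequences.
\begin{enumerate}[label=(\alph*)]
\item\label{item: distinct} \emph{The orbits $y_i\la b\ra$ are pairwise distinct, and none of them equals $\pi_j(v)$ for an index $j$ and a vertex $v\in[o,go]$.} Indeed, if $\pi_i(w)=\pi_j(v)$ with $v\in[o,w]$, then \eqref{eq: same orbit} and the claim give $v=w$ and $i=j$.
\item\label{item: equal} \emph{The points $y_i$ all have the same stabilizer in $\la b\ra$, and it is contained in $\la b^n\ra$.} Indeed, if $y_ib^s=y_i$, then $h=gt\inv b^stg\inv$ fixes $x_i$ and $w$. By the claim, $h$ fixes every $x_l$, which means that $y_lb^s=y_l$. It also fixes the edge $gt\inv\la b^n\ra$ joining $w$ to $go$, so $n$ divides $s$.
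\end{enumerate}

\paragraph{Step 2. The new action.}
Let $\sigma$ be the involution of $X$ which exchanges
\[
y_ib^{1+ns}\longleftrightarrow y_{i+d}b^{ns}\qquad(1\leq i\leq d,\ s\in\Z)
\]
and fixes all other points. It is well defined by \ref{item: distinct} and \ref{item: equal}, and it commutes with $b^n$. It fixes $y_1,\dots,y_d$ by \ref{item: equal}, because $n$ does not divide $1+ns$. Set
\[
x*b\coloneqq xb,\qquad x*t\coloneqq(x\sigma)t\qquad(x\in X).
\]
This defines a $\Gamma$-action, since $(\sigma t)b^m(\sigma t)\inv=\sigma b^n\sigma\inv=b^n$ as permutations of $X$.

\paragraph{Step 3. What has not changed.}
For $k\geq0$, the geodesic $[o,gt^ko]$ consists of $[o,go]$ followed by $k$ positive edges. Consider the subtree
\[
T_i\coloneqq C_i\cup\bigcup_{k\geq0}[o,gt^ko].
\]
No vertex $v$ of $T_i$ satisfies $\pi_i(v)=\pi_j(w)$ for any $j$. For $v\in[o,go]$ this is \ref{item: distinct}. In general, such an equality would make $[C_i,v]$ a translate of $[C_j,w]$, by \eqref{eq: same orbit} and Lemma~\ref{lem: cores}. So $[C_i,v]$ would end with a negative edge, which is false both for $v\in C_i$ and for $v=gt^ko$.

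Hence $\sigma$ fixes $x_ih$ whenever $ho\in T_i$. We deduce that
\begin{equation}\label{eq: unchanged}
x_i*h=x_ih\qquad\text{whenever }ho\in T_i,
\end{equation}
by induction on $\dist(o,ho)$. This is clear for $h\in\la b\ra$. Otherwise write $h=h't^{\pm1}b^s$, where $h'o$ precedes $ho$ on $[o,ho]$. Both $x=x_ih'$ and $xt^{\pm1}$ are fixed by $\sigma$, so $x*t^{\pm1}=xt^{\pm1}$, which gives the inductive step.

\paragraph{Step 4. Conclusion.}
Item~\ref{item: close} follows from \eqref{eq: unchanged}, since $Fo\subseteq C_i$.

The action of $b$ is unchanged, so the $*$-stabilizer of $x_i$ has phenotype $q$. By \eqref{eq: unchanged}, the $*$-orbit of $x_i$ contains the $b$-orbits $\pi_i(gt^ko)$ for $k\geq0$. These are pairwise distinct by \eqref{eq: same orbit} and Lemma~\ref{lem: cores}, because the paths $[C_i,gt^ko]$ have distinct lengths. This proves \ref{item: same piece}.

Finally, \eqref{eq: unchanged} gives $x_i*g=y_it$ for all $i\leq2d$. For $i\leq d$ we have $y_i\sigma=y_i$ and $(y_ib)\sigma=y_{i+d}$, so under the action $*$,
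\[
x_i\xmapsto{\ g\ }y_it\xmapsto{\ t\inv\ }y_i\xmapsto{\ b\ }y_ib\xmapsto{\ t\ }y_{i+d}t\xmapsto{\ g\inv\ }x_{i+d}.
\]
Thus \ref{item: move} holds with $\gamma\coloneqq gt\inv btg\inv$.\qed

\section{High topological transitivity}

This section is not needed for Theorem~\ref{thm: main}.

\begin{proof}[Proof of Theorem~\ref{thm: htt}]
By Lemma~\ref{lem: fg dense}, there are finitely generated subgroups $\Lambda_i\in V_i$ and a finite set $F$ such that $\Nc(\Lambda_i,F)\cap\PK_q\subseteq V_i$ for all $i$. Apply Proposition~\ref{prop: perturbation} to the disjoint union $X=\bigsqcup_i\Lambda_i\bs\Gamma$ and to its $2d$ base points $x_i$, which lie in distinct orbits and hence in distinct blocks. The $*$-stabilizer $\Lambda_i'$ of $x_i$ is in $V_i$ by \ref{item: close} and \ref{item: same piece}. By \ref{item: move}, $\gamma\inv\Lambda'_i\gamma=\Lambda'_{i+d}$ for all $i\leq d$.
\end{proof}

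\section{High transitivity}

\subsection{Blocks as an obstruction to primitivity}

A transitive action is \defin{primitive} if its only invariant partitions are the partition into singletons and the partition with one piece. Every $2$-transitive action is primitive.

\begin{proof}[Proof of Theorem~\ref{thm: main}\ref{item: obstruction}]
Let $\Lambda$ have infinite index and phenotype $q$, and let $x$ be the base point of $X=\Lambda\bs\Gamma$. By Lemma~\ref{lem: blocks}, the action fails to be primitive as soon as $\{x\}\neq[x]\neq X$.

If $1<q<\infty$, then $[x]$ is finite of cardinality $\rho(x)>1$, whereas $X$ is infinite. If $q=\infty$ and $\abs m=\abs n$, then $B_N=\la b^m\ra$ for all $N$, so $[x]=x\la b^m\ra$ is infinite and does not contain $xb$.

In both cases $\HT_q$ is therefore empty. It is not dense, since $\PK_q\neq\emptyset$ by Lemma~\ref{lem: fg dense}.
\end{proof}

\subsection{Genericity when blocks are singletons}

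\begin{proof}[Proof of Theorem~\ref{thm: main}\ref{item: generic}]
For $\Lambda\in\PK_q$, the blocks of $\Lambda\bs\Gamma$ are singletons by Lemma~\ref{lem: blocks}. Indeed, if $q=1$, then $\rho=1$ at every point. If $q=\infty$ and $\abs m\neq\abs n$, then $\la b\ra$ acts freely, and $\bigcap_NB_N=\{\id\}$ because $\abs{m'n'}\geq2$.

A subgroup has phenotype $1$ iff it contains some $B_N$, and phenotype $\infty$ iff it meets $\la b\ra$ trivially. So $\PK_q$ is open or closed in the compact metrizable space $\PK(\Gamma)$, and the Baire category theorem applies to it.

For $d\geq1$ and $\bar g=(g_1,\dots,g_{2d})\in\Gamma^{2d}$ with $g_1=\id$, let $\Uc_{\bar g}$ be the open set of all $\Lambda\in\PK_q$ such that
\begin{itemize}
\item two of the cosets $\Lambda g_1,\dots,\Lambda g_{2d}$ coincide, or
\item some $\gamma\in\Gamma$ satisfies $\Lambda g_i\gamma=\Lambda g_{i+d}$ for all $i\leq d$.
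\end{itemize}
Clearly $\HT_q$ is contained in every $\Uc_{\bar g}$. Conversely, suppose that $\Lambda$ lies in all of them. Any $2d$ distinct points of $\Lambda\bs\Gamma$ can be translated so that the first one is the base point. Hence any two disjoint $d$-tuples of distinct points are in the same orbit. Since $\Lambda\bs\Gamma$ is infinite, two arbitrary $d$-tuples of distinct points are both disjoint from a third, so the action is highly transitive. Thus $\HT_q=\bigcap_{\bar g}\Uc_{\bar g}$, and it remains to show that each $\Uc_{\bar g}$ is dense.

Let $V\subseteq\PK_q$ be open and nonempty. By Lemma~\ref{lem: fg dense}, there are a finitely generated $\Lambda\in V$ and a finite set $F\supseteq\{g_1,\dots,g_{2d}\}$ with $\Nc(\Lambda,F)\cap\PK_q\subseteq V$. If two of the points $x_i\coloneqq\Lambda g_i$ coincide, then $\Lambda\in V\cap\Uc_{\bar g}$. Otherwise they lie in distinct blocks, and their stabilizers are conjugates of $\Lambda$, so Proposition~\ref{prop: perturbation} applies to $X=\Lambda\bs\Gamma$. Let $\Lambda'$ be the $*$-stabilizer of the base point $x_1$. By \ref{item: close} and \ref{item: same piece}, we have $\Lambda'\in V$. By \ref{item: close} and \ref{item: move},
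\[
x_1*(g_i\gamma)=x_i*\gamma=x_{i+d}=x_1*g_{i+d}\qquad\text{for all }i\leq d,
\]
so $\Lambda'\in\Uc_{\bar g}$.
\end{proof}

\end{document}
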